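# The basin problem for hyperbolic dominated Gibbs states: a counterexample and two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo and Pinheiro state that the ergodic basin of an ergodic hyperbolic dominated $cu$-Gibbs state equals, up to zero volume, the geometric basin of its support. They deduce this from the existence of a Gibbs–Markov–Young structure. We show that the basin statement is false, even for a smooth transitive attractor with a fully supported measure. We prove a corrected statement by a direct covering argument. We also prove their theorem on Gibbs–Markov–Young structures at full strength, using the first return map to an explicit set.

## 1. Results

We work under the hypotheses of [AP].

**(H)** The map $f$ is a $C^{1+\eta}$ diffeomorphism of a compact Riemannian manifold $M$, or an embedding of $M$ into its interior if $\partial M\ne\emptyset$. The set $A$ is attracting and has a dominated splitting $T_AM=E\oplus F$ into non-zero bundles. The ergodic probability $\mu$ on $A$ has negative Lyapunov exponents along $E$ and positive exponents along $F$, and
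$$h_\mu(f)=\int\log|\det Df|_F|\,d\mu .$$

For $X\subset M$, the topological and geometric basins are
$$B(X)=\{y:\omega(y)\subset X\},\qquad G(X)=\{y: d(f^ny,f^nx)\to0\text{ for some }x\in X\}.$$
Let $B(\mu)$ be the set of $y$ whose empirical measures $\frac1n\sum_{j<n}\delta_{f^jy}$ converge to $\mu$. Let $B^*(\mu)$ be the set where this holds along a subsequence. We write $\doteq$ for equality up to zero volume.

Three main theorems of [AP] assert the following under (H).

- *Theorem A.* $G(\operatorname{supp}\mu)\doteq B(\mu)$. If $A$ is transitive, then $\operatorname{supp}\mu=A$ and $B(A)\doteq G(A)\doteq B(\mu)$.
- *Theorem B.* The rate of mixing is controlled by the expansion along $F$ alone. In particular, if $F$ is uniformly expanding and $\mu$ is mixing, then some iterate mixes exponentially.
- *Theorem D.* Some iterate of $f$ has a Gibbs–Markov–Young (GMY) structure for $\mu$ with integrable return times.

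Theorems A and B are deduced there from the construction in Theorem D.

### What is proved here

Theorem A cannot be proved as stated. Both of its assertions are false, and so is Theorem B.

**Theorem 1.** There is a $C^\infty$ system satisfying (H) in which $F$ is uniformly expanding, $\mu$ is mixing, $\operatorname{supp}\mu=A$ and $A$ is transitive, but:

1. $G(\operatorname{supp}\mu)\setminus B(\mu)$ contains a non-empty open set;
2. for some smooth $\varphi$ of mean zero, $\int\varphi\cdot\varphi\circ f^{qn}\,d\mu$ is not $O(n^{-\alpha})$ for any $q\ge1$ and $\alpha>0$.

The equality of basins becomes true, with no extra hypothesis, when the support is replaced by a set of typical points.

**Theorem 2.** Assume (H). For every Borel set $X\subset B(\mu)$ with $\mu(X)=1$,
$$G(X)\doteq B(\mu)\doteq B^*(\mu).$$
In particular, $B(\mu)\subset G(\operatorname{supp}\mu)$ up to zero volume.

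The equalities of basins in Theorem A hold when $\mu$ has no competitor.

**Corollary 3.** Assume (H), and let $A'$ be compact and invariant with $\operatorname{supp}\mu\subset A'\subset A$. Suppose that $\mu$ is the only invariant probability $\nu$ on $A'$ with $h_\nu(f)\ge\int\log|\det Df|_F|\,d\nu$. Then $B(A')\doteq G(A')\doteq B(\mu)$.

Theorem D holds as stated, and its return time can be taken to be a first return.

**Theorem 4.** Assume (H). Some iterate $g=f^N$ has a GMY structure $\Lambda\subset A$ for $\mu$ with integrable return times. The return time is the first return time of $g$ to $\Lambda$.

### Previous work

The basin problem was solved for uniformly hyperbolic attractors by Sinai, Ruelle and Bowen (see [Bo]), and for Hénon-like attractors by Benedicks and Viana [BV]. Basins of hyperbolic SRB measures with $F$ uniformly expanding are studied in [CYZ, §6]. The equality $B^*(\mu)\doteq B(\mu)$ also follows from a recent, more general covering theorem of Cao and Mi [CM, Theorem B].

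GMY structures are due to Young [Y]. Their existence was known when $E$ is uniformly contracting [ADLP]. On surfaces it was known without domination, and with a first-return property [CLP]. The countable Markov codings of Sarig [S] and Ben Ovadia [BO] are related and more general, but need much longer constructions. We use none of these results.

Known examples already conflict with part of [AP]. Following Kan [K], Cheng, Gan and Shi [CGS] construct a transitive partially hyperbolic diffeomorphism of $\mathbb T^3$ with two hyperbolic SRB measures carried by tori, whose basins are intermingled. Each measure satisfies (H) with $A=\mathbb T^3$, so transitivity does not imply $\operatorname{supp}\mu=A$.

Neither of those basins contains an open set up to zero volume. This contradicts [AP, Proposition 6.5], which says that stable discs of uniform size pass through almost every point of an unstable disc. The proofs of Theorems A and D in [AP] both use that proposition. Theorem 1 goes further by refuting the first assertion of Theorem A.

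### What is simpler

The proof of Theorem 2 needs no tower. In Theorem 4, the set $\Lambda$ is defined by three conditions on the itinerary in a finite partition. The Markov property is read off from these conditions, and integrability follows from Kac's lemma. There are no coherent schedules, no inductive construction of a partition and no tail estimates.

Both proofs rely on basic ergodic theory and on the classical facts (P1)–(P3) below. The proof in [AP] uses these facts as well. We make no claim about the mixing rate of the particular robust examples in [AP].

## 2. The counterexample

The fibre maps below are inverses of maps of Kan's type, flattened at the endpoints. The idea that such a system carries its measure on a graph comes from Bonifant and Milnor [BM].

**The map.** Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathbb D\subset\mathbb C$ be the closed unit disc. The solenoid map
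$$\sigma(\theta,w)=\big(2\theta,\ \tfrac1{10}e^{-2\pi i\theta}w+\tfrac12e^{2\pi i\theta}\big)$$
of $\mathbb T\times\mathbb D$ has an attractor $\Sigma$. Points of $\Sigma$ correspond to backward orbits $(\theta_0,\theta_{-1},\dots)$ of the doubling map.

Choose smooth $3$-periodic functions $b,c$ with $|b'|,|c'|\le1/4$ such that

- $b>0$ on $(0,1)$ and $b=0$ on $[1,3]$;
- $c<0$ on $(-1,0)$, $c=0$ on $[0,1]$, and $c>0$ on $(1,2)$.

Define diffeomorphisms of $\mathbb R/3\mathbb Z$ by
$$k_\theta(t)=t+b(t)\cos2\pi\theta+c(t),\qquad h_\theta=k_\theta^{-1}.$$
They fix $0$ and $1$, and $4/5\le h_\theta'\le4/3$. On $M=\mathbb T\times\mathbb D\times\mathbb R/3\mathbb Z$ put
$$f(\theta,w,t)=(\sigma(\theta,w),h_\theta(t)).$$

For $t\in(1,2)$, the value $h_\theta(t)$ does not depend on $\theta$, and the iterates of $t$ decrease to $1$. Similarly, the iterates of $t\in(-1,0)$ increase to $0$. Hence $A=\Sigma\times[0,1]$ is an attracting set.

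**The measure.** The map $T(\theta,t)=(2\theta,h_\theta(t))$ preserves area on $\mathbb T\times[0,1]$, because $\frac12(k_\theta'+k'_{\theta+1/2})=1$ there. The map $f|_A$ is the inverse limit of $T$. Let $\mu$ be the $f$-invariant lift of area. Since area has full support, $\operatorname{supp}\mu=A$.

Fix $s\in[0,1]$, and put $s_0=s$ and $s_n=k_{\theta_{-n}}(s_{n-1})$. Under $\mu$, the coordinates $(\theta_{-n},t_{-n})$ of the $n$th preimage are uniformly distributed. Also, $t\le s$ if and only if $t_{-n}\le s_n$, and $s_n$ is a function of $\theta_{-n}$. Thus
$$\mu(t\le s\mid\theta_{-n})=s_n .$$
By martingale convergence, $s_n$ converges almost surely to $s_\infty=\mu(t\le s\mid\theta_0,\theta_{-1},\dots)$. Therefore
$$b(s_{n-1})\cos2\pi\theta_{-n}=s_n-s_{n-1}\longrightarrow0 .$$
The cosines cannot tend to $0$, by the double-angle formula. So $b(s_\infty)=0$, that is, $s_\infty\in\{0,1\}$.

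Applying this to all rational $s$ shows that $t$ is almost surely a function of the point of $\Sigma$. Hence $(f,\mu)$ is isomorphic to the natural extension of the doubling map. It is mixing and has entropy $\log2$. Since $\operatorname{supp}\mu=A$, almost every forward orbit is dense in $A$.

**Verification of (H).** The bundle $E=\ker d\theta$ is invariant, and $\|Df|_E\|=h'_\theta(t)\le4/3$. Moreover $d\theta\circ Df=2\,d\theta$. A line transverse to $E$ is spanned by $\partial_\theta+u$ with $u\in E$, and $Df$ acts on $u$ as a contraction of ratio at most $2/3$. So there is a continuous invariant line field $F$ over $A$, transverse to $E$.

We have $\|Df^n|_F\|\asymp2^n$. Hence the splitting is dominated and $\int\log|\det Df|_F|\,d\mu=\log2=h_\mu(f)$. The largest exponent along $E$ is
$$\int_{\mathbb T}\int_0^1\log h'_\theta(t)\,dt\,d\theta=-\int_{\mathbb T}\int_0^1k'_\theta(s)\log k'_\theta(s)\,ds\,d\theta<0 .$$
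This is Jensen's inequality, since $\int_0^1k_\theta'=1$ and $k'_\theta$ is non-constant for almost every $\theta$.

**Proof of Theorem 1(1).** Let $1<t<2$. Given $(\theta,w)$, choose $w'$ with $(\theta,w')\in\Sigma$. The orbit of $(\theta,w,t)$ is asymptotic to that of $(\theta,w',1)\in\operatorname{supp}\mu$. Its limit measures are carried by the $\mu$-null set $\{t=1\}$. So
$$\{1<t<2\}\subset G(\operatorname{supp}\mu)\setminus B(\mu).$$

**Proof of Theorem 1(2).** Let $\varphi$ be smooth and equal to $t-\frac12$ on $A$. Suppose that its correlations under $f^q$ are $O(n^{-\alpha})$. We may assume $\alpha<1$. Then
$$I_n:=\int\Big(\sum_{j<n}\varphi\circ f^{qj}\Big)^2d\mu=O(n^{2-\alpha}).$$

The function $b$ is flat at $0$, so $|h_\theta(t)-t|\le C_mt^m$ on $[0,1]$ for every $m$. Take $m$ with $(m-1)\alpha/2>1$, and put $\tau=n^{-\alpha/2}$. For large $n$ we have $qnC_m(2\tau)^m\le\tau\le1/8$. An orbit starting with $0\le t\le\tau$ therefore keeps $t\le2\tau\le1/4$ for $qn$ steps. This gives $I_n\ge\tau n^2/16=n^{2-\alpha/2}/16$, a contradiction. ∎

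*Remark.* The boundary of $M$ plays no role. The map $\sigma$ embeds the solid torus as an unknotted solid torus with zero framing, so it extends to a diffeomorphism of $S^3$. Extending $\cos2\pi\theta$ to a smooth function $S^3\to[-1,1]$ then extends $f$ to a diffeomorphism of $S^3\times S^1$.

## 3. Preliminaries

Assume (H) from now on. The letter $C$ denotes constants that may change from line to line. Fix $\chi>0$ such that all exponents of $\mu$ exceed $6\chi$ in absolute value.

### Classical facts

For $\varepsilon>0$ and $\ell\ge1$, the Pesin block $\mathcal R_\ell$ is the compact set of $x\in A$ such that, for all integers $m\le n$,
$$\|Df^{n-m}|_{E_{f^mx}}\|,\ \|(Df^{n-m}|_{F_{f^mx}})^{-1}\|\ \le\ \ell\, e^{-5\chi(n-m)+\varepsilon\min(|m|,|n|)} .$$
Fix $\varepsilon\le\chi$ small enough for Pesin's stable manifold and absolute continuity theorems [BP, Chapters 7–8]. For each $\ell$ they give the following.

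**(P1)** Through each $x\in\mathcal R_\ell$ pass $C^1$ discs $V^s(x)$ and $V^u(x)$, tangent at $x$ to $E_x$ and $F_x$. They have uniform size and depend continuously on $x$ in the $C^1$ topology. For $y,z\in V^s(x)$ and $n\ge0$ we have $d(f^ny,f^nz)\le Ce^{-\chi n}d(y,z)$. The same holds for $V^u(x)$ and $f^{-1}$.

Since $A$ is attracting, it follows that $V^u(x)\subset A$.

**(P2)** The holonomy $\Theta$ along the discs $V^s(x)$, between local transversals $D$ and $D'$, is absolutely continuous. The density of $\Theta_*\mathrm{Leb}_D$ with respect to $\mathrm{Leb}_{D'}$ at $\Theta y$ is
$$\lim_{n\to\infty}\frac{|\det Df^n|_{T_{\Theta y}D'}|}{|\det Df^n|_{T_yD}|}.$$
It is bounded away from $0$ and $\infty$, uniformly over transversals whose angles with the stable discs are bounded below.

The entropy formula implies that the conditional measures of $\mu$ on unstable manifolds have positive continuous densities with respect to leaf volume ([LY, Theorem A and §6.1]; see [Br] for $C^{1+\eta}$). Apply this to the iterates of an increasing subordinate partition, whose atoms exhaust the leaves. This gives:

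**(P3)** If $Z$ is Borel, then for $\mu$-almost every $x\in Z$, every neighbourhood of $x$ in $W^u(x)$ meets $Z$ in positive leaf volume. If $\phi:M\to[0,\infty]$ is Borel and $\mu$-integrable, then for $\mu$-almost every $x$ it is locally integrable on $W^u(x)$ for leaf volume.

### One function controls both bundles

For $N\ge1$, consider on $A$ the function
$$\psi=\varepsilon^{-1}\max\Big\{0,\ 6\chi+\tfrac1N\log\|Df^N|_E\|,\ 6\chi+\tfrac1N\log\|(Df^N|_F)^{-1}\|\Big\}.$$
As $N\to\infty$, these functions are uniformly bounded and tend to $0$ almost everywhere. Fix $N$ so large that, with $g=f^N$,
$$\int\psi\,d\mu<\tfrac14\qquad\text{and}\qquad\|Dg|_{E_x}\|\,\|(Dg|_{F_x})^{-1}\|\le\tfrac14\quad(x\in A).$$
We never need $\mu$ to be ergodic for $g$.

Extend $\psi$ to a continuous non-negative function on $M$. Put $\lambda=e^{-N\chi}$ and $S_n\phi=\sum_{j<n}\phi\circ g^j$. For $x\in A$,
$$\|Dg|_{E_x}\|,\ \|(Dg|_{F_x})^{-1}\|\ \le\ e^{N(\varepsilon\psi(x)-6\chi)}\le\lambda^{6-\psi(x)}.\tag{1}$$

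For a Borel function $\phi\ge\psi$ with $\int\phi\,d\mu<1/4$, let
$$K_\phi=\{x\in A:\ S_n\phi(x)\le n\ \text{ and }\ S_n\phi(g^{-n}x)\le n\ \text{ for all }n\ge1\}.$$
The maximal ergodic inequality, applied to $g$ and $g^{-1}$, gives $\mu(K_\phi)>1/2$. For $x\in K_\phi$ and $m\le n$,
$$\sum_{m\le j<n}\psi(g^jx)\le(n-m)+\min(|m|,|n|).$$
By (1), it follows that $K_\phi\subset\mathcal R_\ell$ for a fixed $\ell$, which absorbs the incomplete blocks of $N$ iterates.

### Cones

Choose a smooth splitting close to $E\oplus F$, and a thin cone field $\mathcal C$ around its second summand. On a small open set $U\supset A$ with $fU\subset U$, this cone field is $Dg$-invariant. By (1) and continuity, for small $\delta\in(0,1)$,
$$\|v\|\le\lambda^{4-\psi(y)}\|Dg\,v\|\qquad(y,z\in U,\ d(y,z)\le\delta,\ v\in\mathcal C_z).\tag{2}$$
An *$F$-disc* is a compact $C^1$ disc in $U$, of dimension $\dim F$, tangent to $\mathcal C$.

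Planes of dimension $\dim F$ in $\mathcal C$ are graphs of linear maps. By domination, $Dg$ at least halves the distance between two such graphs at the same point. Compare graphs at nearby points by parallel transport. If planes at $y$ and $z$, with $d(y,z)\le\delta$, are at distance $\alpha$, then their images are at distance
$$\alpha'\le\alpha/2+C\,d(y,z)^\eta.\tag{3}$$
Iterating (3) from time $-n$, with $n$ a small multiple of $|\log d(y,z)|$, gives the standard fact that $F$ is Hölder continuous on $A$.

## 4. Proof of Theorem 2

Following [ABV], call $n\geq1$ a *hyperbolic time* of $y\in U$ if $S_{n-j}\psi(g^jy)\le n-j$ for all $0\le j<n$. For a point $y$ of an $F$-disc $D$, put
$$D_n(y,s)=\{z\in D:\ d_{g^nD}(g^ny,g^nz)\le s\},$$
where the distance is measured along $g^nD$. The next lemma is the usual estimate from [ABV].

**Lemma 5.** Let $n$ be a hyperbolic time of $y\in D$, and let $s\le\delta$. For $z\in D_n(y,s)$ and $0\le j\le n$,
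$$d_{g^jD}(g^jy,g^jz)\le\lambda^{n-j}s .$$
The Jacobian of $g^n|_D$ varies by at most a constant factor on $D_n(y,s)$.

*Proof.* Pull back a curve of length at most $s$ from $g^ny$ to $g^nz$. By (2) and downward induction on $j$, its length at time $j$ is at most
$$\lambda^{4(n-j)-S_{n-j}\psi(g^jy)}s\le\lambda^{n-j}s\le\delta.$$
Summing (3) now bounds the sum over $j$ of the distances between the tangent planes at $g^jy$ and $g^jz$. Since $Dg$ is Hölder, the Jacobian bound follows. ∎

Clearly $G(X)\subset B(\mu)\subset B^*(\mu)$. We must show that almost every point of $B^*(\mu)$ lies in $G(X)$. Shrinking $X$, we may assume that $X\subset A$ and $fX=X$.

Fix $r$ much smaller than $\delta$. An *$F$-ball* is an intrinsic ball of radius $r$ in an $F$-disc, centred at intrinsic distance more than $\delta$ from the boundary. It is a Lipschitz graph, and so is the concentric ball of radius $2r$. Both have volume comparable to $r^{\dim F}$.

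**Step 1: a target.** *There are a compact set $W\subset G(X)$, an open set $O$ with $\mu(O)>1/2$, and $c>0$, such that every $F$-ball centred in $O$ meets $W$ in leaf volume at least $c$.*

By (P3), for almost every $p\in K_\psi$ there is a compact set $Z_p\subset K_\psi\cap X\cap V^u(p)$ of positive leaf volume, as close to $p$ as we wish. Take it close enough, and take a small enough open neighbourhood $O_p$ of $p$. Then, by (P1), every $F$-ball centred in $O_p$ crosses all the discs $V^s(z)$ with $z\in Z_p$.

By (P2), such a ball meets $W_p=\bigcup_{z\in Z_p}V^s(z)$ in leaf volume at least some $c_p>0$. Choose finitely many $O_p$ whose union $O$ has measure greater than $1/2$. Let $W$ be the union of the corresponding $W_p$, and let $c$ be the least of the $c_p$.

**Step 2: good times.** Call $n$ *good* for $y$ if it is a hyperbolic time and $g^ny\in O$. *Every $y\in B^*(\mu)$ has a forward $f$-iterate in $U$ with infinitely many good times.*

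The orbit of $y$ enters $U$, so assume that $y\in U$. Hyperbolic times are the times at which the sequence $n-S_n\psi(y)$ attains its running maximum. This sequence starts at $0$ and increases by at most $1$ at each step. So there are at least $T-S_T\psi(y)$ hyperbolic times in $[1,T]$. The number of good times in $[1,T]$ is therefore at least
$$\sum_{n=1}^T1_O(g^ny)-S_T\psi(y).$$

Add these bounds for $y,fy,\dots,f^{N-1}y$, and divide by $NT$. Along a subsequence for which the empirical measures tend to $\mu$, the lower limit is at least $\mu(O)-\int\psi\,d\mu>0$. One of these $N$ points therefore has infinitely many good times.

**Step 3: covering.** Let $Y$ be the Borel set of points of $U$ that have infinitely many good times and whose forward $g$-orbit misses $W$. By Step 2, every point of $B^*(\mu)\setminus G(X)$ has an iterate in $Y$. It remains to show that $Y$ has zero volume. We use a Vitali argument of the kind found in [ABV, CYZ].

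Suppose that $Y$ has positive volume. By Fubini's theorem, there are an $F$-disc $D$ and a compact set $Z\subset Y\cap(D\setminus\partial D)$ with $\mathrm{Leb}_D(Z)>0$. Let $n_0$ be large. By Lemma 5, $D_n(y,\delta)$ misses $\partial D$ whenever $y\in Z$ and $n\ge n_0$ is good for $y$.

For $n=n_0,n_0+1,\dots$ in turn, consider the sets $D_n(y,r)$ with $y\in Z$ and $n$ good for $y$. Choose a maximal family of them that are disjoint from each other and from those already chosen. Each stage is finite. Denote all the chosen sets by $D_{n_i}(y_i,r)$, $i\ge1$.

Every $y\in Z$ has a good time $n\ge n_0$. By maximality, $D_n(y,r)$ meets a chosen set with $n_i\le n$. Lemma 5 then gives $y\in D_{n_i}(y_i,2r)$. By Step 1 and the Jacobian bound,
$$\mathrm{Leb}_D(Z)\le\sum_i\mathrm{Leb}_D\big(D_{n_i}(y_i,2r)\big)\le C\sum_i\mathrm{Leb}_D\big(D_{n_i}(y_i,r)\cap g^{-n_i}W\big),$$
with $C$ independent of $n_0$.

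The sets in the last sum are disjoint, miss $Z$, and lie within distance $\lambda^{n_0}$ of $Z$. Since $Z$ is compact, their total volume tends to $0$ as $n_0\to\infty$. This is a contradiction. ∎

**Proof of Corollary 3.** We use the generalized Pesin inequality ([CCE]; [CYZ, §1.2 and Appendix A]). It says that, for Lebesgue-almost every $y$ with $\omega(y)\subset A'$, every limit $\nu$ of the empirical measures satisfies $h_\nu(f)\ge\int\log|\det Df|_F|\,d\nu$. Together with Theorem 2, this gives $B(A')\subset B(\mu)\subset G(A')\subset B(A')$ up to zero volume. ∎

## 5. Proof of Theorem 4

### 5.1 The definition

We recall the definition from [AP, §6.1]. Let $\Gamma^s$ and $\Gamma^u$ be continuous families of disjoint $C^1$ stable and unstable discs, parametrized by compact sets. Suppose that each $\gamma^s\in\Gamma^s$ meets each $\gamma^u\in\Gamma^u$ transversally in exactly one point, at an angle bounded below. Let $\Lambda$ be the set of these points.

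An *$s$-subset* is the part of $\Lambda$ lying on a compact subfamily of $\Gamma^s$. A *$u$-subset* is defined similarly. The set $\Lambda$ is a *GMY structure* for $g$ if the following hold for some $C$ and some $\beta<1$.

- **(G1)** $\mathrm{Leb}_\gamma(\Lambda)>0$ for every $\gamma\in\Gamma^u$.
- **(G2)** There are disjoint $s$-subsets $\Lambda_i$ covering $\mathrm{Leb}_\gamma$-almost all of $\Lambda$, for every $\gamma\in\Gamma^u$. There are integers $R_i\ge1$ such that $g^{R_i}\Lambda_i$ is a $u$-subset and, for $x\in\Lambda_i$,
$$g^{R_i}\gamma^s(x)\subset\gamma^s(g^{R_i}x),\qquad g^{R_i}\gamma^u(x)\supset\gamma^u(g^{R_i}x).$$

Put $R=R_i$ and $\hat g=g^{R_i}$ on $\Lambda_i$. Let $s(x,y)$ be the least $n$ such that $\hat g^nx$ and $\hat g^ny$ lie in different sets $\Lambda_i$. Set $s(x,y)=0$ if either orbit is not defined for all time.

- **(G3)** For $x,y\in\Lambda_i$ on one stable disc, $d(\hat g^nx,\hat g^ny)\le C\beta^n$ for $n\ge0$, and $d(g^jx,g^jy)\le Cd(x,y)$ for $0\le j\le R_i$.
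- **(G4)** For $x,y\in\Lambda_i$ on one unstable disc $\gamma$, $d(\hat g^nx,\hat g^ny)\le C\beta^{s(x,y)-n}$ for $n\ge0$, and $d(g^jx,g^jy)\le Cd(\hat gx,\hat gy)$ for $0\le j\le R_i$.
- **(G5)** For such $x,y$, the logarithms of the Jacobian of $g^{R_i}|_\gamma$ at $x$ and at $y$ differ by at most $C\beta^{s(\hat gx,\hat gy)}$.
- **(G6)** For $\gamma,\gamma'\in\Gamma^u$, the stable holonomy $\Theta:\gamma\cap\Lambda\to\gamma'\cap\Lambda$ sends $\mathrm{Leb}_\gamma$ to $\varrho\,\mathrm{Leb}_{\gamma'}$, where
$$C^{-1}\le\int_{\gamma'\cap\Lambda}\varrho\,d\mathrm{Leb}_{\gamma'}\le C,\qquad\log\frac{\varrho(x)}{\varrho(y)}\le C\beta^{s(x,y)}.$$

The return times are *integrable* if $\int_{\gamma\cap\Lambda}R\,d\mathrm{Leb}_\gamma<\infty$ for $\gamma\in\Gamma^u$.

We build $\Lambda$ from points that approach the boundary of a partition slowly. This device is familiar from work on billiards and from [Y]. The new point is to express slow approach through finite words. Returns then have an exact Markov property, like regeneration times in probability.

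### 5.2 Nearby orbits

**Lemma 6.** The following holds if $\delta$ is small. Let $x\in A$, let $y,z$ be within $\delta$ of $x$, and write $v=\exp_x^{-1}y-\exp_x^{-1}z=v^E+v^F$.

1. Suppose that $\|v^F\|\ge\|v^E\|$, and that $g^iy,g^iz$ are within $\delta$ of $g^ix$ for $0\le i\le k$. Then $\|v\|\le\lambda^{4k-S_k\psi(x)}$.
2. Suppose that $\|v^F\|<\|v^E\|$, and that $g^iy,g^iz$ are within $\delta$ of $g^ix$ for $-k\le i\le0$. Then $\|v\|\le\lambda^{4k-S_k\psi(g^{-k}x)}$.

*Proof.* Let $v_i$ be the corresponding vector at $g^ix$, and put $|v_i|=\max(\|v_i^E\|,\|v_i^F\|)$. Uniformly as $\delta\to0$, we have $v_{i+1}=Dg\,v_i+o(|v_i|)$.

By domination and (1), the inequality $\|v_i^F\|\ge\|v_i^E\|$ passes from $i$ to $i+1$ and gives $|v_i|\le\lambda^{4-\psi(g^ix)}|v_{i+1}|$. The opposite inequality therefore passes from $i+1$ to $i$, and by (1) it gives $|v_{i+1}|\le\lambda^{4-\psi(g^ix)}|v_i|$. Multiply these estimates, and use $\|v\|\le2|v_0|$ and $|v_{\pm k}|\le1/2$. ∎

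### 5.3 The set $\Lambda$

Put $\kappa=\lambda^{1/2}$. Choose a finite Borel partition $\mathcal P$ of $M$, of mesh less than $\delta$, such that $\Delta(x)=\operatorname{dist}(x,M\setminus\mathcal P(x))$ satisfies
$$\sum_{k\ge0}\mu\{\Delta\le\kappa^k\}<\infty.\tag{4}$$
The partition generated by a finite cover by small balls of typical radii has this property. Indeed, for any centre $a$,
$$\int\sum_k\mu\{x:|d(x,a)-s|\le\kappa^k\}\,ds\le\sum_k2\kappa^k<\infty.$$

Let $\bar\psi(x)=\sup_{\mathcal P(x)}\psi$. For small $\delta$ we have $\int\bar\psi\,d\mu<1/4$. Put $K=K_{\bar\psi}$.

Write $x_j=\mathcal P(g^jx)$. We call $(x_j)_{j\ge0}$ the *future* of $x$ and $(x_j)_{j\le0}$ its *past*. For $x\in A$, let
$$P_k(x)=\{y\in A:\ y_j=x_j\text{ for }|j|\le k\}.$$
Call $x$ *$k$-safe* if $\Delta\ge\kappa^k$ on all of $P_k(x)$. This property depends only on the word $x_{-k}\dots x_k$. A $k$-safe point is also $(k+1)$-safe.

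Given $p\in A$ and $L\ge1$, **let $\Lambda$ be the set of $x\in A$ such that**

- **(i)** $x\in P_L(p)$;
- **(ii)** $x\in K$;
- **(iii)** $g^jx$ is $(|j|+L)$-safe for every $j\in\mathbb Z$.

**Lemma 7.** The set $\Lambda$ is compact, and each symbol $x_j$ is locally constant on it. For $\mu$-almost every $p\in K$ and all large $L$, the set $\Lambda$ contains $p$, has positive measure, and lies within distance $\lambda^{2L}$ of $p$.

*Proof.* On $\Lambda$ we have $\Delta(g^jx)\ge\kappa^{|j|+L}$. So along a convergent sequence in $\Lambda$, each symbol is eventually equal to that of the limit. Each individual requirement in (i)–(iii) involves only finitely many symbols. This proves the first assertion.

Let $x\in K$ and $k\ge|j|$. The interval $[j-k,j+k]$ contains $0$, so $\sum_{j-k\le i<j+k}\psi(g^ix)\le2k$. Lemma 6 gives
$$d(y,g^jx)\le\lambda^{2k}\qquad\text{for all }y\in P_k(g^jx).\tag{5}$$
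In particular, $\Lambda$ lies within $\lambda^{2L}$ of $p$ when $p\in K$.

By (4) and the Borel–Cantelli lemma, almost every $x$ has some $L$ such that $\Delta(g^jx)\ge2\kappa^{|j|+L}$ for all $j$. If also $x\in K$, then (5) gives (iii). Hence the sets $K^L$ defined by (ii) and (iii) increase to almost all of $K$.

For each $L$ there are finitely many cylinders $P_L(p)$. Discard those sets $K^L\cap P_L(p)$ that are null. Almost every $p\in K$ remains, and has the required properties. ∎

Fix such a $p$ that is not periodic. This is possible because $\mu$ is ergodic with positive entropy. We take $L$ as large as needed below. The constants in (P1) do not depend on $L$, because $\Lambda\subset\mathcal R_\ell$.

**Lemma 8.**

1. If $x,y\in\Lambda$, and $z\in A$ has the future of $x$ and the past of $y$, then $z\in\Lambda$.
2. Points of $\Lambda$ with the same future return to $\Lambda$ at the same positive times. Points with the same past return at the same negative times.

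*Proof.* All points of $\Lambda$ share the symbols in $[-L,L]$. Each requirement in (i)–(iii) involves only symbols in $[-L,\infty)$, or only symbols in $(-\infty,L]$. This proves (1).

For (2), let $x,z\in\Lambda$ have the same future, so that they agree on $[-L,\infty)$. Suppose that $g^tx\in\Lambda$, where $t>0$. We check the three conditions for $g^tz$. Condition (i) is clear.

In (ii), only the sums $\sum_{m\le i<t}\bar\psi(g^iz)$ with $m<0$ can differ from those of $x$. Split such a sum at $0$. The first part is at most $-m$, because $z\in K$. The second is at most $t$, because $g^tx\in K$.

For (iii), we need $g^jz$ to be $(|j-t|+L)$-safe for every $j$. If $j\le t/2$, then $|j-t|\ge|j|$, so this follows from $z\in\Lambda$. If $j>t/2$, then $j-|j-t|-L\ge-L$. The relevant word is then the same for $z$ as for $x$, so this follows from $g^tx\in\Lambda$.

The argument for pasts is symmetric. ∎

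### 5.4 Product structure and the Markov property

In the chart $\exp_p$, let $Q$ be the product of the closed balls of radius $\rho=\lambda^L$ in $E_p$ and $F_p$. The set $\Lambda$ lies within $\rho^2$ of the centre of $Q$. For $x\in\Lambda$, put
$$\gamma^s(x)=V^s(x)\cap Q,\qquad\gamma^u(x)=V^u(x)\cap Q .$$
By (P1), for large $L$ these are graphs of slope at most $1/10$ over the two factors of $Q$. Hence each $\gamma^s(x)$ meets each $\gamma^u(y)$ in exactly one point, denoted by $[x,y]$.

**Lemma 9.** The disc $\gamma^s(x)$ is the set of points of $Q$ with the future of $x$. The disc $\gamma^u(x)$ is the set of points of $Q$ with the past of $x$.

*Proof.* For $y\in\gamma^s(x)$, $j\ge0$ and large $L$,
$$d(g^jy,g^jx)\le C\lambda^{j+L}<\kappa^{j+L}\le\Delta(g^jx).$$
So $y$ has the future of $x$.

Conversely, let $y\in Q$ have the future of $x$. Let $z\in\gamma^s(x)$ have the same $E_p$-coordinate as $y$. For large $L$, the vector $v$ of Lemma 6 satisfies $\|v^F\|\ge\|v^E\|$. Both $y$ and $z$ have the future of $x\in K$, so $\|v\|\le\lambda^{3k}$ for every $k$. Thus $y=z$. The proof for $\gamma^u$ is symmetric. ∎

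Two discs of the same type are therefore equal or disjoint. They form continuous families $\Gamma^s$ and $\Gamma^u$, parametrized by the compact sets $\Lambda\cap\gamma^u(p)$ and $\Lambda\cap\gamma^s(p)$. The point $[x,y]$ lies in $V^u(y)\subset A$, so it lies in $\Lambda$ by Lemmas 9 and 8(1). Since $[x,x]=x$, the set $\Lambda$ has the required product structure.

Let $R:\Lambda\to\mathbb N\cup\{\infty\}$ be the first return time under $g$. For each word $w=x_0\dots x_{n-1}$ with $x\in\Lambda$ and $R(x)=n$, put
$$\Lambda_w=\{y\in\Lambda\cap g^{-n}\Lambda:\ y_0\dots y_{n-1}=w\}.$$
This set is compact by Lemma 7. By Lemmas 8(2) and 9, it is an $s$-subset, and $g^n\Lambda_w$ is a $u$-subset.

We claim that $R=n$ on $\Lambda_w$. Let $y\in\Lambda_w$ and $z=[x,y]$. The point $z$ has the future of $x$, so $R(z)=n$. The points $g^nz$ and $g^ny$ of $\Lambda$ have the same past, and hence the same negative return times. So $R(y)=n$. It follows that the sets $\Lambda_w$ partition $\{R<\infty\}$.

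Since $p$ is not periodic, $\min R\to\infty$ as $L\to\infty$. For $y\in\Lambda_w$, the set $g^n\gamma^s(y)$ contains $g^ny\in\Lambda$ and has diameter at most $C\lambda^n\rho$. So it lies in $Q$ when $L$ is large. Its points have the future of $g^ny$, and Lemma 9 gives $g^n\gamma^s(y)\subset\gamma^s(g^ny)$. Symmetrically, $g^{-n}\gamma^u(g^ny)\subset\gamma^u(y)$. We now fix $L$.

### 5.5 Measure and distortion

Kac's lemma gives $\int_\Lambda R\,d\mu\le1$. Since $\mu(\Lambda)>0$, fact (P3) provides some $\gamma\in\Gamma^u$ with
$$\mathrm{Leb}_\gamma(\Lambda)>0\qquad\text{and}\qquad\int_{\gamma\cap\Lambda}R\,d\mathrm{Leb}_\gamma<\infty .$$
The function $R$ is constant along stable discs. By (P2), both properties therefore hold on every $\gamma\in\Gamma^u$, with uniform bounds. This proves (G1), the rest of (G2), integrability, and the integral bounds in (G6).

The structure belongs to $\mu$. Indeed, $\mu|_\Lambda$ is $\hat g$-invariant, and the measure that it generates,
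$$\sum_{j\ge0}f^j_*\big(\mu|_{\{x\in\Lambda:\ NR(x)>j\}}\big),$$
is finite, $f$-invariant and absolutely continuous with respect to $\mu$. By ergodicity it is a multiple of $\mu$.

Condition (G3) and the second half of (G4) follow directly from (P1) and (G2).

Now let $x,y\in\Lambda$ lie on one unstable disc, and let $s=s(x,y)$. Their first $s$ return times $n_1<\dots<n_s$ agree; put $n_0=0$. By Lemma 9, $g^{n_s}x$ and $g^{n_s}y$ lie on one unstable disc. So (P1) gives
$$d(g^jx,g^jy)\le C\lambda^{n_s-j}\qquad(0\le j\le n_s).\tag{6}$$
If $s=\infty$, the same argument gives $x=y$. Since $n_s-n_k\ge s-k$, estimate (6) proves the first half of (G4), which is trivial for $n>s$.

Let $J=\log|\det Dg|_F|$. This function is $\zeta$-Hölder on $A$ for some $\zeta\in(0,1]$. Unstable discs are tangent to $F$ at points of $\Lambda$. For $s\ge1$, estimate (6) gives
$$\sum_{j<n_1}|J(g^jx)-J(g^jy)|\le C\lambda^{\zeta(s-1)},$$
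which is (G5).

Finally, (P2) gives
$$\log\varrho(x)=\sum_{j\ge0}\big(J(g^jx)-J(g^j\Theta^{-1}x)\big).$$
Consider $\log\varrho(x)-\log\varrho(y)$. By stable contraction, the terms with $j\ge s/2$ contribute $O(\lambda^{\zeta s/2})$. For $j<s/2$, apply (6) to the pairs $(x,y)$ and $(\Theta^{-1}x,\Theta^{-1}y)$, which have the same separation time. These terms also contribute $O(\lambda^{\zeta s/2})$. This proves (G6), and all the conditions hold with $\beta=\lambda^{\zeta/2}$. ∎
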